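\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\DD{\mathbb{D}}
\newcommand\area{\operatorname{area}}
\newcommand\sign{\operatorname{sign}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Realizing Random Order Types in Polynomial Time\\ on a Nearly Optimal Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order type of a planar point set records the orientation of each of its triples. Deciding whether prescribed orientations can be realized is complete for the existential theory of the reals, and a realization may need doubly exponential coordinates. We show that random instances can be solved in polynomial time. Given only the order type of $n$ independent uniform points in a square, our algorithm finds, with high probability, points with exactly this order type on an integer grid of side $n^2(\log n)^{3/2}$. The same holds for a wide class of distributions, including arbitrary point sets under a random perturbation of fixed size. Previously, realizations were known to exist on a grid of side $n^{3+\varepsilon}$, and they were obtained from the original coordinates. We prove that the exponent $2$ is optimal. We also show that the $n^2\times n^2$ grid realizes $n^{4n}e^{-O(n)}$ order types, which answers a question of Scheucher. The algorithm solves a sequence of linear programs, and its analysis rests on a mean value property of displacements that nearly preserve all orientations.
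\end{abstract}

\section{Introduction}

Many properties of a configuration $p=(p_1,\dots,p_n)$ of points in the plane, such as its convex hull and its triangulations, depend only on the signs
\begin{equation}\label{eq:chi}
\chi_p(i,j,k)=\sign D(p_i,p_j,p_k),\qquad D(x,a,b):=\det(a-x,b-x).
\end{equation}
The map $\chi_p$ is the (labeled) \emph{order type} of $p$. It is \emph{simple} if no three points are collinear. The \emph{realization problem} asks us to invert \eqref{eq:chi}: given the signs $\chi$, find a configuration $q$ with $\chi_q=\chi$. We write $g(\chi)$ for the least $N$ such that this can be done with points of $\{1,\dots,N\}^2$.

In the worst case the problem is very hard. By Mn\"ev's universality theorem \cite{Mnev,Shor}, deciding realizability is complete for the existential theory of the reals, and in particular NP-hard, even for simple order types. Goodman, Pollack and Sturmfels \cite{GPS} showed that $g(\chi)$ can be as large as $2^{2^{cn}}$.

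Random configurations behave better. For $n$ independent uniform points in a square and any $\varepsilon>0$,
\begin{equation}\label{eq:old}
g(\chi_p)\le n^{3+\varepsilon}
\end{equation}
with high probability \cite{FH,DDGG}. This is proved by rounding $p$, so it gives no way of finding a realization from the signs alone. It also leaves open whether some other realization fits on a much smaller grid. In this work we show that a realization can be found efficiently, and we determine the correct exponent in \eqref{eq:old}.

\subsection{Contribution}

\textbf{(i)} We give a deterministic polynomial-time algorithm that realizes the order type of a random configuration with high probability (Theorem~\ref{thm:main}). It improves a tentative configuration $q$ by a small displacement $u$. For a triple $e$ of labels, let $D_e(q)$ be its determinant and $D_e'(q)u$ the derivative of this determinant in direction $u$. For suitable thresholds $b_e$, the displacement solves the convex program
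\begin{equation}\label{eq:P}\tag{$P$}
\min_u\ \sum_e\big[\,b_e-\chi(e)\big(D_e(q)+D'_e(q)u\big)\big]_+
\quad\text{subject to}\quad \|u\|\le\delta ,
\end{equation}
where $[t]_+=\max\{t,0\}$ and $\|\cdot\|$ is the maximum norm.

\textbf{(ii)} The realization found by the algorithm lies on a grid of side $n^2(\log n)^{3/2}$. Conversely, with high probability there is no realization on a grid of any prescribed side $o(n^2)$ (Theorem~\ref{thm:grid}). Hence $g(\chi_p)=n^{2+o(1)}$ with high probability.

\textbf{(iii)} There are $n^{4n+o(n)}$ order types of $n$ points \cite{GP,Alon}. Scheucher \cite{Scheucher} asked for the smallest $c$ such that a grid of side $\Theta(n^c)$ realizes $n^{4n+o(n)}$ of them. We show that $c=2$.

\subsection{Related Work (Algorithms)}

Van der Hoog, Miltzow and van Schaik \cite{HMS} extended \eqref{eq:old} to random perturbations of arbitrary configurations. They concluded that such instances can be recognized in ``expected NP-time'': a short certificate exists and can be guessed. In computational work, such as the enumeration of small order types \cite{AAK}, realizations are searched for heuristically. To our knowledge, no polynomial-time algorithm was known to succeed on random instances.

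If all points but one were known, locating the last one would be a problem of recovery from one-bit linear measurements. Jung, Maly, Palzer and Stollenwerk \cite{JMPS} analysed the one-sided loss in \eqref{eq:P} for problems of that kind, and formulated its minimization as a linear program. We use the same loss. Their guarantees concern hyperplanes that are known and independent. Our lines are spanned by the unknown points themselves, so a different analysis is needed.

\subsection{Related Work (Grid Size)}

The bound \eqref{eq:old} is due to Fabila-Monroy and Huemer \cite{FH} and to Devillers, Duchon, Glisse and Goaoc \cite{DDGG}; see \cite{CFH} for higher dimensions. Devillers et al.\ also showed that one must read on average between $4n\log_2n-O(n\log\log n)$ and $4n\log_2 n+O(n)$ coordinate bits of $p$ to determine $\chi_p$. In their model different points are read to different precisions. Their lower bound uses a birthday argument to find spanned lines passing close to a given point. Lemmas~\ref{lem:pairs} and~\ref{lem:cage} below are versions of that argument.

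Caraballo et al.\ \cite{Caraballo} realized $n^{3n+o(n)}$ simple order types on a grid of side $\Theta(n^{2.5})$. Scheucher \cite{Scheucher} realized $n^{4n+o(n)}$ on a grid of side $3n^4$. Both insert points one at a time into the cells of a line arrangement. We do the same, but with random points in place of a designed arrangement.

\subsection{A first intuition}

Each point has about $n^2\tau$ spanned lines within distance $\tau$. It is therefore confined to a cell of diameter about $n^{-2}$ as long as the other points stay fixed. The difficulty is that all points may move together. Projective maps close to the identity do so without changing any orientation, and we must show that essentially nothing else does.

Suppose $a$ and $b$ lie in almost opposite directions from $z$. Preserving the orientation of $(z,a,b)$ gives an inequality between the angles by which the rays $za$ and $zb$ turn. Averaging such inequalities compares the displacement of $z$ with a weighted mean of the displacements in an annulus around $z$. One average involves only about $n^2\tau$ points, whose displacements could be atypical. Averaging twice involves $(n^2\tau)^2$ terms, which cover the sample evenly once $\tau$ is somewhat larger than $n^{-3/2}$. It follows that the displacement is close to a Lipschitz vector field. Such a field must nearly preserve collinearity, so it is close to a projective one.

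Each application of \eqref{eq:P} therefore halves the error, up to a projective map. Once the error is below $n^{-1.42}$, linearization is accurate enough for one more program to produce an exact realization.

\subsection{Outline}

Section~\ref{sec:main} presents the algorithm and the two theorems. They are proved in Section~\ref{sec:proofs}, apart from three elementary lemmas whose proofs are in the Appendix.

\subsection{Notation}

\begin{enumerate}
\item The Euclidean norm is $|\cdot|$ and $B(x,r)$ is an open disc. We set $\DD=B(0,1)$, $\Omega=B(0,5)$ and $V=\area(\Omega)$. For a point, configuration or matrix, $\|\cdot\|$ is the largest absolute value of an entry.
\item For a triple $e=(i,j,k)$ of distinct labels, $D_e(q)=D(q_i,q_j,q_k)$. We have
\begin{equation}\label{eq:expand}
D_e(q+u)=D_e(q)+D'_e(q)u+D_e(u),\qquad |D_e(u)|\le 8\|u\|^2,
\end{equation}
where $D'_e(q)u=\det(q_k-q_j,u_i)+\det(q_i-q_k,u_j)+\det(q_j-q_i,u_k)$.
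\item A $3\times3$ matrix $M$ defines a projective map $T_M$ by $M(x,1)^T=w_M(x)\,(T_Mx,1)^T$. It satisfies
\begin{equation}\label{eq:proj}
D(T_Mx,T_Ma,T_Mb)=\frac{\det M}{w_M(x)w_M(a)w_M(b)}\,D(x,a,b).
\end{equation}
A \emph{projective field} is a vector field $f(x)=b+Ax+\inner{d}{x}x$. It is the derivative at $s=0$ of the projective maps $T_{I+sX}(x)=(x+s(Ax+b))/(1-s\inner{d}{x})$.
\item The letters $C,c$, and the constants in $O(\cdot)$, depend only on the parameter $\Lambda$ introduced below. A subscript $r$ indicates a further dependence on $r$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$, uniformly for fixed $\Lambda$.
\end{enumerate}

\section{Main Results}\label{sec:main}

Fix an integer $\Lambda\ge100$. We call a random configuration $p$ \emph{$\Lambda$-regular} if
\begin{itemize}
\item the points $p_1,\dots,p_n$ are independent,
\item each has a density that is at most $\Lambda$ and vanishes outside $B(0,\Lambda)$,
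\item at least $n/\Lambda$ of them have density at least $1/\Lambda$ on $\Omega$.
\end{itemize}
Order types are invariant under scaling and translation. The model therefore covers i.i.d.\ points from any bounded density of bounded support that is bounded below on some disc. Examples are the uniform distributions on a square or on any other convex body.

\subsection{Realization in Polynomial Time}

Set $N=\lfloor n^2(\log n)^{3/2}\rfloor$ and $h=400\Lambda/N$. The algorithm uses a small power of two $\delta_0$, a rational $\gamma_0>0$ and rational \emph{anchors} $\alpha_1,\dots,\alpha_J\in\DD$. These depend only on $\Lambda$ and are chosen in Section~\ref{sec:proofmain}. On input $\chi$, it carries out the following steps for every tuple $(i_1,\dots,i_J)$ of distinct labels.

\begin{enumerate}
\item \emph{Initialization.} Put $q_{i_s}=\alpha_s$. For every other label $i$, find $q_i\in[-\Lambda,\Lambda]^2$ with
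\[
\chi(i,i_s,i_t)\,D(q_i,\alpha_s,\alpha_t)\ge-\gamma_0\quad\text{for all }s\ne t .
\]
Discard the tuple if this is impossible. Set $\delta=\delta_0$.
\item \emph{Refinement.} While $\delta>n^{-1.42}$: solve \eqref{eq:P} with $b_e=-8\delta^2$, replace $q$ by $q+u$ with coordinates rounded to the nearest multiple of $\delta/2$, and halve $\delta$.
\item \emph{Rounding.} Let $\ell_e$ be the diameter of the triple $e$ of $q$ in the maximum norm. Solve \eqref{eq:P} with $2\delta$ in place of $\delta$ and with $b_e=h\ell_e/7$. Round the coordinates of $q+u$ to the nearest multiple of $h/100$, scale by $100/h$, and translate so that the smallest value of each coordinate is $1$. Output the result if it lies in $\{1,\dots,N\}^2$ and realizes $\chi$.
\end{enumerate}
If no tuple leads to an output, the algorithm reports failure.

\begin{theorem}\label{thm:main}
For every $\Lambda$, the constants can be chosen so that the following holds. The algorithm runs in polynomial time on every input. If $p$ is $\Lambda$-regular, then with high probability the algorithm, given only $\chi_p$, outputs a realization of $\chi_p$ on the integer grid of side $\lfloor n^2(\log n)^{3/2}\rfloor$.
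\end{theorem}

\paragraph{Running time} Time is measured in bit operations, and the algorithm does not need to know the densities. For identically distributed points, the proof shows that $i_1,\dots,i_J$ can be restricted to the first $\lceil\log n\rceil$ labels. Only $(\log n)^{O(1)}$ instances of \eqref{eq:P} are then solved.

\paragraph{Smoothed instances} Take arbitrary points in the unit square and move each one independently to a uniform point within a fixed distance $\varrho$, as in \cite{HMS}. A constant fraction of the original points lie in one disc of radius $\varrho/2$, and their perturbations have constant density on that disc. After scaling and translation, the configuration is $\Lambda$-regular with $\Lambda$ depending only on $\varrho$. So Theorem~\ref{thm:main} applies.

\subsection{The Size of the Grid}

\begin{theorem}\label{thm:grid}\leavevmode
\begin{enumerate}
\item[(i)] If $p$ is $\Lambda$-regular, then $\P\big(g(\chi_p)\le n^2/\omega\big)\le C/\log\omega$ for every $\omega\ge2$.
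\item[(ii)] There is an absolute constant $C$ such that, for all large $n$, the grid $\{1,\dots,n^2\}^2$ realizes at least $e^{-Cn}n^{4n}$ simple order types of $n$ points.
\end{enumerate}
\end{theorem}

\paragraph{Optimality} A grid of side $O(n^c)$ carries only $e^{O(n)}n^{2cn}$ configurations. Hence (ii) is optimal up to the factor $e^{-Cn}$, and the answer to Scheucher's question is $c=2$. By (i), the grid in Theorem~\ref{thm:main} is optimal up to the factor $(\log n)^{3/2}$. We do not know whether this factor can be removed. Theorem~\ref{thm:main} makes no claim about an order type drawn uniformly from all realizable ones, which is a different distribution \cite{GW}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The argument has four parts, and $n$ is assumed to be large throughout.
\begin{itemize}
\item \textbf{Geometric tools.} Section~\ref{sec:tools} provides nearly collinear triples and a characterization of projective fields.
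\item \textbf{Refinement.} Section~\ref{sec:refine} shows that a displacement which nearly preserves all orientations is close to a projective map.
\item \textbf{Rounding.} Section~\ref{sec:round} shows that very close to $p$ there is a realization in which every triangle has height at least $h$.
\item \textbf{Conclusion.} Section~\ref{sec:proofmain} follows the algorithm through its three steps.
\end{itemize}

\subsubsection{Geometric Tools}\label{sec:tools}

Lemmas~\ref{lem:pairs}, \ref{lem:fields} and~\ref{lem:anchors} are proved in the Appendix.

\begin{lemma}\label{lem:pairs}
For every $r\in(0,1)$ there is $c_r>0$ such that the following holds. Let $x\in B(0,\Lambda)$, $a_0$ and $b_0$ be collinear points with pairwise distances at least $4r$, and suppose $B(a_0,r),B(b_0,r)\subset\DD$. Let $G\subset\DD$ satisfy $\area(\DD\setminus G)\le c_r$, and let $0<\tau\le c_r$ and $\sigma\in\{\pm1\}$. Let $Z_1,\dots,Z_m$ be independent points with densities between $1/\Lambda$ and $\Lambda$ on $\DD$. Then, with probability at least $1-2\exp(-c_rm\sqrt\tau)$, there are $Z_i\in G\cap B(a_0,r)$ and $Z_j\in G\cap B(b_0,r)$ with
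\[
\tau/2<\sigma D(x,Z_i,Z_j)\le\tau .
\]
\end{lemma}

Four suitable pairs of this kind confine $x$ to a small cell.

\begin{lemma}\label{lem:cage}
There is $c_1>0$ such that the following holds. Let $x\in B(0,\Lambda)$, $\area(\DD\setminus G)\le c_1$ and $0<\tau\le c_1$, and let $Z_1,\dots,Z_m$ be as in Lemma~\ref{lem:pairs}. With probability at least $1-8\exp(-c_1m\sqrt\tau)$, there are four pairs $(a_s,b_s)$ among the points $Z_i\in G$ such that
\begin{equation}\label{eq:cage}
\tau/2<D(x,a_s,b_s)\le\tau\ \text{ for all }s,\qquad
\min_s\det(b_s-a_s,w)\le-c_1|w|\ \text{ for all }w\in\R^2 .
\end{equation}
We call them a \emph{$\tau$-cage} around $x$.
\end{lemma}

\begin{proof}
Choose two lines through $x$ that pass within distance $1/4$ of the origin and form an angle in $[1/(4\Lambda),\pi/2]$. If $|x|\le1/4$, take any two perpendicular lines. Otherwise take the line through the origin and a tangent to $B(0,1/4)$.

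Each line contains three points of $B(0,3/4)$ spaced $0.6$ apart. Two of them, $a_0$ and $b_0$, are at distance at least $0.3$ from $x$. Apply Lemma~\ref{lem:pairs} to both lines and both signs, swapping the two points when $\sigma=-1$. Let $d_1,d_2$ be the vectors $b_0-a_0$ of the two lines. The four vectors $b_s-a_s$ are within $2r$ of $\pm d_1,\pm d_2$. Since $\max_j|\det(d_j,w)|\ge c|w|$, a sufficiently small $r=r(\Lambda)$ gives \eqref{eq:cage}.
\end{proof}

For a vector field $v$ put
\[
E_v(x,a,b)=\det(b-a,v(x))+\det(x-b,v(a))+\det(a-x,v(b)).
\]
This is the derivative of $D$ along $v$.

\begin{lemma}\label{lem:fields}
For all $L,\theta>0$ there are $\gamma>0$ and a finite set $\mathcal T$ of collinear triples of distinct points of $\DD$ with the following property. If $v\colon\overline\DD\to\R^2$ is bounded by $L$, is $L$-Lipschitz, and satisfies $|E_v|\le\gamma$ on $\mathcal T$, then $|v-f|\le\theta$ on $\DD$ for some projective field $f$.
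\end{lemma}

\begin{lemma}\label{lem:anchors}
For every $\delta_0>0$ there are a rational $\gamma_0>0$ and distinct rational points $\alpha_1,\dots,\alpha_J\in\DD$ with the following property. If $x,x'\in[-\Lambda,\Lambda]^2$ and $\|x-x'\|\ge\delta_0$, then $D(x,\alpha_s,\alpha_t)>2\gamma_0$ and $D(x',\alpha_s,\alpha_t)<-2\gamma_0$ for some $s\neq t$.
\end{lemma}

\subsubsection{Technical Supplement for the Refinement Step}\label{sec:refine}

\begin{definition}
A displacement $u$ of a configuration $p$ is \emph{$(\delta,\tau)$-admissible} if $\|u\|\le\delta$ and $\chi_p(e)D_e(p+u)\ge-\tau$ for every triple $e$.
\end{definition}

We write $u_x$ for the displacement of the point $x$. Admissibility is inherited by subconfigurations. Let $\nu(w)$ be the unit vector $w/|w|$ rotated counterclockwise by a right angle. Define the matrix-valued kernels
\[
k(w)=\frac{\nu(w)\nu(w)^T}{\pi|w|}\,\mathbf 1_{\{1\le|w|\le2\}},\qquad K=k*k .
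\]
Integration in polar coordinates gives $\int k=I$. The kernel $k$ is bounded, and its $L^1$ distance from a translate $k(\cdot+w)$ is $O(|w|)$. Hence $K$ is bounded and Lipschitz.

\begin{lemma}[Mean value property]\label{lem:mean}
Let $\delta$ be at most a small absolute constant. Suppose $\max\{\delta^2,n^{-1.45}\}\le\tau\le\delta$ and $m\ge cn$. Let $Y_1,\dots,Y_m,Y'_1,\dots,Y'_m$ be independent and uniform on $\Omega$. There is a measurable function $R(z)=R(z,Y,Y')\ge0$, with $\E R(z)\le Cn^{-1/20}$ for all $z\in\DD$, such that every $(\delta,\tau)$-admissible displacement $u$ of the configuration $(z,Y,Y')$ satisfies
\[
|u_z-\Phi(z)|\le C\tau+\delta R(z),\qquad
\Phi(z):=\frac Vm\sum_{j=1}^m K(Y'_j-z)^Tu_{Y'_j}.
\]
\end{lemma}

It is essential that $R$ does not depend on $u$.

\begin{proof}
\emph{1) One pair.} Fix $x\in B(0,3)$ and $\xi\ne0$. For a point $a$ write $\nu_a=\nu(a-x)$. Call $(a,b)$ \emph{opposite} if $|a-x|,|b-x|\in[1,2]$, $\inner{\xi}{\nu_a}\le0$, and
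\[
\arg(b-x)=\arg(a-x)+\pi+t \pmod{2\pi}\quad\text{for some }t\in(0,\tau).
\]
Let $I_{x,\xi}(a,b)$ be the indicator that $(a,b)$ or $(b,a)$ is opposite.

Suppose $(a,b)$ is opposite and $u$ is admissible on $(x,a,b)$. Then $D(x,a,b)=-|a-x||b-x|\sin t<0$. The displacement changes $\arg(a-x)$ by $\omega_a+O(\delta^2)$, where $\omega_a=\inner{\nu_a}{u_a-u_x}/|a-x|$, and similarly for $b$. The new determinant is at most $\tau$, so
\[
\sin\big(t+\omega_b-\omega_a+O(\delta^2)\big)\ge-C\tau .
\]
The argument of the sine is $O(\delta)$, and therefore $\omega_a-\omega_b\le C\tau$. Since $\nu_b=-\nu_a+O(\tau)$,
\begin{equation}\label{eq:pair}
\begin{split}
&\inner{k(a-x)\xi}{u_x-u_a}+\inner{k(b-x)\xi}{u_x-u_b}\\
&\qquad=-\tfrac1\pi\inner{\xi}{\nu_a}(\omega_a-\omega_b)+O(\tau\delta|\xi|)\le C\tau|\xi| .
\end{split}
\end{equation}

\emph{2) One average.} For fixed $a$, the set $\{b:I_{x,\xi}(a,b)=1\}$ has area at most $3\tau$. If $|a-x|\in[1,2]$ and $|\inner{\xi}{\nu_a}|>\tau|\xi|$, the area is exactly $3\tau/2$. For all other $a$ we have $|k(a-x)\xi|\le\tau|\xi|$. Hence the function
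\[
\phi_{x,\xi}(a,b)=\frac{2V^2}{3\tau}\,I_{x,\xi}(a,b)\,k(a-x)\xi
\]
satisfies, uniformly in $a$,
\begin{equation}\label{eq:condmean}
\E\,\phi_{x,\xi}(a,Y_1)=Vk(a-x)\xi+O(\tau|\xi|),
\qquad\text{so}\qquad
\E\,\phi_{x,\xi}(Y_1,Y_2)=\xi+O(\tau|\xi|).
\end{equation}
We set $\phi_{x,0}=0$.

Write $\operatorname{Av}F=\frac1{m(m-1)}\sum_{l\ne j}F(Y_l,Y_j)$. Suppose $|F|\le CI_{x,\xi}/\tau$. Two summands are independent if they share no index. Their covariance is $O(1)$ if they share one index, and $O(1/\tau)$ if they share both. Thus
\begin{equation}\label{eq:ustat}
\E|\operatorname{Av}F-\E\operatorname{Av}F|\le C\big(m^{-1}+m^{-2}\tau^{-1}\big)^{1/2}\le Cn^{-1/4}.
\end{equation}
Put
\[
U=\operatorname{Av}(I_{x,\xi}/\tau),\qquad
\zeta_l=\frac1{m(m-1)}\sum_{j\ne l}\phi_{x,\xi}(Y_l,Y_j).
\]
Then $\E U\le C$ and $\sum_l|\zeta_l|\le CU|\xi|$. Summing \eqref{eq:pair} over all opposite pairs gives $\sum_l\inner{\zeta_l}{u_x-u_{Y_l}}\le C\tau U|\xi|$. Also $\sum_l\zeta_l=\operatorname{Av}\phi_{x,\xi}$. By \eqref{eq:condmean}, \eqref{eq:ustat} and $\tau\le\delta$, we obtain
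\begin{equation}\label{eq:onestep}
\inner{\xi}{u_x}\le\sum_l\inner{\zeta_l}{u_{Y_l}}+C\tau|\xi|+\delta\rho,\qquad \E\rho\le Cn^{-1/4}|\xi| .
\end{equation}
Here $\rho=C|\xi||U-\E U|+C|\operatorname{Av}\phi_{x,\xi}-\E\operatorname{Av}\phi_{x,\xi}|$, which does not depend on $u$.

\emph{3) Two averages.} From now on $U$ and $\zeta_l$ refer to $x=z$ and a unit vector $\xi$. If $\zeta_l\ne0$, then $Y_l\in B(0,3)$. Conditionally on $Y$, we may therefore apply \eqref{eq:onestep} to each $(Y_l,\zeta_l)$ with the sample $Y'$. This gives
\begin{equation}\label{eq:twostep}
\inner{\xi}{u_z}\le\frac1m\sum_j\inner{W_j}{u_{Y'_j}}+C\tau+\delta\rho_1,\qquad \E\rho_1\le Cn^{-1/4},
\end{equation}
where
\[
W_j=\frac1{m-1}\sum_{i\ne j}\Psi(Y'_j,Y'_i),\qquad \Psi=\sum_l\phi_{Y_l,\zeta_l}.
\]
It remains to compare $W_j$ with $VK(Y_j'-z)\xi$. By \eqref{eq:condmean},
\[
\E[W_j\mid Y,Y'_j]=V\sum_lk(Y'_j-Y_l)\zeta_l+O(\tau U).
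\]
For fixed $y$, the sum $\sum_lk(y-Y_l)\zeta_l$ equals $\operatorname{Av}F$ with $F(a,b)=k(y-a)\phi_{z,\xi}(a,b)$. Its mean is $K(y-z)\xi+O(\tau)$. So \eqref{eq:ustat} yields
\begin{equation}\label{eq:bias}
\big|\E[W_j\mid Y,Y'_j]-VK(Y'_j-z)\xi\big|\le C\tau+\rho_{2,j},\qquad\E\rho_{2,j}\le Cn^{-1/4}.
\end{equation}

\emph{4) The fluctuation of $W_j$.} For $x,x'\in B(0,3)$ and nonzero $\eta,\eta'$ we claim
\begin{equation}\label{eq:both}
\P\big(I_{x,\eta}(Y'_1,Y'_2)=I_{x',\eta'}(Y'_1,Y'_2)=1\big)\le C\tau\min\{1,\tau/|x-x'|\}.
\end{equation}
Indeed, if both indicators equal $1$ at $(a,b)$, then
\[
|\det(b-a,x-x')|=|D(x,a,b)-D(x',a,b)|\le8\tau .
\]
Moreover $|b-a|\ge1$, and the directions of $a-x$ and $a-b$ differ by at most $\tau$. So $\arg(a-x)$ lies in a set of measure $O(\tau/|x-x'|)$. Given $a$, the point $b$ lies in a set of area at most $3\tau$. This proves \eqref{eq:both}.

Write $I_{lj}=I_{z,\xi}(Y_l,Y_j)$, so that $|\zeta_l|\le C(m^2\tau)^{-1}\sum_{j\ne l}I_{lj}$. By \eqref{eq:both},
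\[
\E|\Psi(Y'_1,Y'_2)|^2\le\frac{C}{m^4\tau^3}\sum_{l\ne j}\sum_{l'\ne j'}
\E\Big[I_{lj}I_{l'j'}\min\Big\{1,\frac{\tau}{|Y_l-Y_{l'}|}\Big\}\Big].
\]
If the four indices are distinct, integrate first over $Y_j$ and $Y_{j'}$. Since $\E|Y_l-Y_{l'}|^{-1}\le C$, the term is $O(\tau^3)$. The $O(m^3)$ terms with three distinct indices are $O(\tau^2)$, and the $O(m^2)$ remaining terms are $O(\tau)$. Hence $\E|\Psi(Y_1',Y_2')|^2\le C(1+m^{-2}\tau^{-2})$.

Given $Y$ and $Y_j'$, the summands of $W_j$ are independent. Therefore
\begin{equation}\label{eq:var}
\E\big|W_j-\E[W_j\mid Y,Y'_j]\big|^2\le C\big(m^{-1}+m^{-3}\tau^{-2}\big)\le Cn^{-1/10}.
\end{equation}
Inserting \eqref{eq:bias} and \eqref{eq:var} into \eqref{eq:twostep} gives $\inner{\xi}{u_z-\Phi(z)}\le C\tau+\delta R_\xi$. Here $R_\xi\geq 0$ is a measurable function of $(z,Y,Y')$ with $\E R_\xi\le Cn^{-1/20}$. To finish, let $\xi$ run over the four signed coordinate vectors and put $R=\sum_\xi R_\xi$.
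\end{proof}

\begin{proposition}\label{prop:rigid}
There are $\kappa,\delta_*>0$ such that a $\Lambda$-regular $p$ has the following property with high probability. For every power of two $\delta\in[n^{-1.42},\delta_*]$ and every $(\delta,\kappa\delta)$-admissible $u$, there is a matrix $M$ with
\[
\|M-I\|\le C\delta\qquad\text{and}\qquad\|p+u-T_Mp\|\le\delta/32 .
\]
\end{proposition}

\begin{proof}
We choose small constants in the order $\theta$, $r$, $\kappa$, $\delta_*$, with $\delta_*\le\kappa$. The constants $C$ below do not depend on them. Put $\tau=\kappa\delta$, so that $\max\{\delta^2,n^{-1.45}\}\le\tau\le\delta$. The field $\Phi/\delta$ of Lemma~\ref{lem:mean} is bounded by an absolute constant $L$ and is $L$-Lipschitz. Let $\mathcal T$ and $\gamma$ be given by Lemma~\ref{lem:fields} for $L$ and $\theta$.

\emph{1) The random events.} A point with density at least $1/\Lambda$ on $\Omega$ can be generated by tossing a coin and, with probability $V/\Lambda$, drawing the point uniformly from $\Omega$. With high probability at least $3m$ coins succeed, where $m\ge cn$. Condition on the coins. The points remain independent, and they include three disjoint groups $Y,Y',Z$ of $m$ uniform points each.

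Let $G$ be the set of $z\in\DD$ with $R(z,Y,Y')\le n^{-1/40}$ for each of the $O(\log n)$ values of $\delta$. By Markov's inequality and Fubini's theorem, $\E\area(\DD\setminus G)\le Cn^{-1/40}\log n$. Hence $\area(\DD\setminus G)=o(1)$ with high probability. Call the points of $Z$ that lie in $G$ \emph{good}.

For each label $i$, condition on $Y$, $Y'$ and $p_i$, and apply Lemmas~\ref{lem:pairs} and~\ref{lem:cage} with $x=p_i$ to the remaining points of $Z$. Since $m\sqrt\tau\ge n^{1/4}$, we can take a union bound over $i$ and $\delta$. With high probability the following hold for all $\delta$.
\begin{enumerate}
\item[(a)] Every $p_i$ has a $\tau$-cage of good points.
\item[(b)] For every $(x_0,a_0,b_0)\in\mathcal T$ and $\sigma=\pm1$, there are good points $x,a,b$ within $2r$ of $x_0,a_0,b_0$ such that $0<\sigma D(x,a,b)\le\tau$.
\end{enumerate}
For (b), note that with high probability $B(x_0,r)$ contains a good point $x$, and use Lemma~\ref{lem:pairs} with $a_0$ and $b_0$ translated by $x-x_0$. The rest of the proof is deterministic.

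\emph{2) Good points.} Let $u$ be admissible and put $v=\Phi/\delta$. By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:good}
|u_x-\delta v(x)|\le C\kappa\delta\qquad\text{for every good point }x .
\end{equation}
If a triple $e$ satisfies $0<\sigma D_e(p)\le\tau$, then admissibility and \eqref{eq:expand} give
\begin{equation}\label{eq:onesided}
\sigma D'_e(p)u\ge-2\tau-8\delta^2\ge-10\kappa\delta .
\end{equation}
Apply this to the triples in (b). By \eqref{eq:good} and the Lipschitz bound on $v$, we get $\sigma E_v(x_0,a_0,b_0)\ge-C(r+\kappa)$ for both signs. For small $r$ and $\kappa$, it follows that $|E_v|\le\gamma$ on $\mathcal T$.

Lemma~\ref{lem:fields} now provides a projective field $f$ with $|v-f|\le\theta$ on $\DD$. Its coefficients are $O(1)$, because it is a quadratic polynomial bounded by $L+1$ on $\DD$. The residual $w_i=u_i-\delta f(p_i)$ satisfies $|w_i|\le C(\theta+\kappa)\delta$ at all good points.

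\emph{3) All points.} Differentiating \eqref{eq:proj} shows that $|D'_e(p)f(p)|\le C|D_e(p)|$. Let $e$ consist of $p_i$ and a pair $(a_s,b_s)$ of its cage. Then \eqref{eq:onesided} gives $D'_e(p)w\ge-C\kappa\delta$. Since $a_s$ and $b_s$ are good,
\[
\det(b_s-a_s,w_i)\ge-C(\theta+\kappa)\delta\qquad\text{for }s=1,\dots,4 .
\]
By \eqref{eq:cage}, $|w_i|\le C(\theta+\kappa)\delta$ for every $i$.

Finally, let $M=I+\delta X$, where $X$ is the matrix associated with $f$. Then $T_Mx=x+\delta f(x)+O(\delta^2)$ on $B(0,\Lambda)$. Thus $\|p+u-T_Mp\|\le C(\theta+\kappa+\delta_*)\delta\le\delta/32$.
\end{proof}

\subsubsection{Technical Supplement for the Rounding Step}\label{sec:round}

Some triangles of $p$ are too thin to survive rounding at scale $h$. We show that they form a forest and can be widened one after another. Let $L_e$ be the length of the longest side of the triple $e$ in $p$.

\begin{proposition}\label{prop:margin}
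With high probability, $L_e\ge n^{-4/5}$ for all $e$, and there is a configuration $p^*$ with $\|p^*-p\|\le n^{-2}$ and
\[
\chi_p(e)D_e(p^*)\ge hL_e\qquad\text{for all }e .
\]
\end{proposition}

\begin{proof}
The expected number of triples with $L_e<n^{-4/5}$ is $O(n^{3-16/5})$. This proves the first claim. Put
\[
H=n^{-2}(\log n\,\log\log n)^{-1/2},\qquad d=\lceil3\log n/\log\log n\rceil ,
\]
and note that $hd=o(H)$. Let $\mathcal H$ be the hypergraph of unordered triples with $|D_e(p)|\le H$. Given two of its points at distance $\ell$, a triple belongs to $\mathcal H$ with probability at most $\min\{1,CH/\ell\}$.

\emph{1) The structure of $\mathcal H$.} The expected number of pairs of edges with two common points is at most
\[
Cn^4\int_0^{2\Lambda}\min\{1,CH/\ell\}^2\,\ell\,d\ell\le Cn^4H^2\log n=o(1).
\]
A \emph{loose path} of length $j$ consists of edges $\{x_s,y_s,x_{s+1}\}$, $1\le s\le j$, on $2j+1$ distinct points. A \emph{loose cycle}, for $j\ge3$, is defined in the same way but with $x_{j+1}=x_1$. Integrating over the $y_s$ shows that a given path or cycle is present with probability at most $(CH)^j\E\Pi$, where $\Pi=\prod_s|x_s-x_{s+1}|^{-1}$.

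We claim that $\E\Pi\le C^j$. We have $\sup_x\E|p_i-x|^{-3/2}\le C$. For any product $\Pi'$ of at most $j$ such factors along disjoint paths, integrating from the ends gives $\E\Pi'^{\,3/2}\le C^j$. This settles the case of a path. For a cycle, split the factors into three nonempty classes and let $\Pi_t$ omit class $t$. Then $\Pi=(\Pi_1\Pi_2\Pi_3)^{1/2}$, and H\"older's inequality gives $\E\Pi\le\prod_t(\E\Pi_t^{3/2})^{1/3}\le C^j$.

The expected number of loose cycles is therefore at most $\sum_{j\ge3}(Cn^2H)^j=o(1)$. The expected number of loose paths of length $d$ is at most $n(Cn^2H)^d=o(1)$. If no two edges share two points, a shortest cycle in the incidence graph of points and edges is a loose cycle. So with high probability this graph is a forest, and $\mathcal H$ has no loose path of length $d$.

\emph{2) Widening the triangles.} Root each component at a point. Every edge $e$ then has one parent $x$, at some depth $j<d$, and two children $y,y'$ at depth $j+1$. Each point is a child in at most one edge. Leave the roots fixed. Move each child of $e$ by the distance $2h(j+1)$, in the direction of the gradient of $\chi_p(e)D_e$ with respect to that child, evaluated at $p$. Call the resulting displacement $w$, and put $p^*=p+w$. Then $\|w\|\le2hd=o(H)$, and in particular $\|w\|\le n^{-2}$.

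The gradient with respect to a vertex has the length of the opposite side. Denote these lengths by $s_x,s_y,s_{y'}$. The triangle inequality gives $s_y+s_{y'}\ge L_e\ge s_x$. So for $e\in\mathcal H$,
\[
\chi_p(e)D'_e(p)w\ge2h(j+1)(s_y+s_{y'})-2hj\,s_x\ge2hL_e .
\]
The quadratic term in \eqref{eq:expand} has absolute value at most $8n^{-4}\le hL_e$. This proves the claim for $e\in\mathcal H$. For every other triple, $\chi_p(e)D_e(p^*)\ge H-C\|w\|\ge H/2\ge hL_e$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Call $T_M$ \emph{mild} if $\|M-I\|\le c_0$. We take $c_0$ so small that, on $[-2\Lambda,2\Lambda]^2$, a mild map and its inverse
\begin{itemize}
\item move points by at most $1$,
\item are $2$-Lipschitz in the maximum norm,
\item multiply $D$ by a factor in $[1/2,2]$.
\end{itemize}
Choose a power of two $\delta_0\le\min\{\delta_*/4,\kappa/8\}$ that is sufficiently small compared with $c_0$. Take $\gamma_0$ and the anchors from Lemma~\ref{lem:anchors}.

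With one slack variable per triple, \eqref{eq:P} is a linear program. All coefficients have $O(\log n)$ bits, because $q$ is rounded in each iteration. For each of the at most $n^J$ tuples, the algorithm solves $O(\log n)$ such programs and at most $n$ linear systems of inequalities of constant size. It therefore runs in polynomial time \cite{Schrijver}.

Now let $\chi=\chi_p$, and assume the conclusions of Propositions~\ref{prop:rigid} and~\ref{prop:margin}.

\emph{1) Initialization.} With high probability there are distinct labels $i_s$ with $|p_{i_s}-\alpha_s|=o(1)$. For identically distributed points, they can be found among the first $\lceil\log n\rceil$ labels. Consider this tuple. For every other $i$ we have
\[
|D(p_i,p_{i_s},p_{i_t})-D(p_i,\alpha_s,\alpha_t)|\le\gamma_0 .
\]
So $p_i$ satisfies the constraints on $q_i$. By Lemma~\ref{lem:anchors}, every $x'$ with $\|x'-p_i\|\ge\delta_0$ violates one of them. Hence $\|q-p\|\le\delta_0$.

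\emph{2) Refinement.} We show by induction that at each stage there is a mild map $T$ with
\begin{equation}\label{eq:inv}
\|q-Tp\|\le\delta .
\end{equation}
Initially $T$ is the identity. Suppose \eqref{eq:inv} holds and $\delta>n^{-1.42}$. The configuration $Tp$ realizes $\chi$. By \eqref{eq:expand}, the displacement $Tp-q$ is feasible for \eqref{eq:P} and has loss zero. So every minimizer $u$ has loss zero, and
\[
\chi(e)D_e(q+u)\ge-16\delta^2\ \text{ for all }e,\qquad\|q+u-Tp\|\le2\delta .
\]
It follows that $u'=T^{-1}(q+u)-p$ is a $(4\delta,32\delta^2)$-admissible displacement of $p$. Since $32\delta^2\le4\kappa\delta$, Proposition~\ref{prop:rigid} gives a matrix $M$ with $\|M-I\|\le C\delta$ and $\|p+u'-T_Mp\|\le\delta/8$. Therefore $\|q+u-TT_Mp\|\le\delta/4$.

Rounding adds at most $\delta/4$. So \eqref{eq:inv} holds for the new $q$, with $TT_M$ and $\delta/2$ in place of $T$ and $\delta$. The matrices used so far satisfy $\sum\|M-I\|\le2C\delta_0$. By the choice of $\delta_0$, their product defines a mild map.

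\emph{3) Rounding.} Now \eqref{eq:inv} holds with $\delta\le n^{-1.42}$. Since $L_e\ge n^{-4/5}$, we have $L_e/3\le\ell_e\le3L_e$. Also $\delta^2\le n^{-2.84}=o(h\ell_e)$, uniformly in $e$. The configuration $Tp^*$ satisfies
\[
\|Tp^*-q\|\le2\delta,\qquad\chi(e)D_e(Tp^*)\ge h\ell_e/6\ \text{ for all }e .
\]
By \eqref{eq:expand}, the last program thus has value zero. Every minimizer then satisfies $\chi(e)D_e(q+u)\ge h\ell_e/8$ for all $e$.

The triple $e$ of $q+u$ has diameter at most $2\ell_e$ in the maximum norm. Rounding moves each coordinate by at most $h/200$, so it changes $D_e$ by at most
\[
3\cdot2\cdot2\ell_e\cdot\frac h{200}+8\Big(\frac h{200}\Big)^2<\frac{h\ell_e}8 .
\]
The rounded configuration therefore realizes $\chi$. It lies in $[-\Lambda-2,\Lambda+2]^2$, and its coordinates are multiples of $4\Lambda/N$. After scaling and translation it lies in $\{1,\dots,N\}^2$.
\end{proof}

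\subsection{Proof of Theorem \ref{thm:grid}}

Both parts follow from the fact that a small family of order types cannot carry most of the probability. We consider two models for a configuration $x$.
\begin{enumerate}
\item[(A)] $x=p$ is $\Lambda$-regular.
\item[(B)] The $p_i$ are independent and uniform on $[-5,5]^2$, so that $p$ is $100$-regular. This square is divided into $n^2\times n^2$ equal cells, and $x_i$ is the centre of the cell containing $p_i$.
\end{enumerate}

\begin{lemma}\label{lem:entropy}
In both models, every family $\mathcal A$ of order types and every $t>0$ satisfy
\[
\P(\chi_x\in\mathcal A)\le\frac{|\mathcal A|\,e^{tn}}{(n!)^4}+\frac Ct .
\]
\end{lemma}

\begin{proof}
Relabel so that the points with density at least $1/\Lambda$ on $\Omega$ come first. Given $x_1,\dots,x_j$, let $\mu_j$ be the probability that an independent copy of $x_j$ has the same orientation as $x_j$ with respect to every pair of earlier points. Almost surely $\mu_j>0$.

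Fix an order type $\chi$. On the event that $x_j$ has the orientations prescribed by $\chi$, the number $\mu_j$ is the conditional probability of this event given the earlier points. Integrating over $x_n,x_{n-1},\dots$ in turn gives
\[
\E\Big[\mathbf 1_{\{\chi_x=\chi\}}\prod_j\mu_j^{-1}\Big]\le1 .
\]
Summing over $\chi\in\mathcal A$, we obtain
\[
\P\Big(\chi_x\in\mathcal A,\ \prod_jj^4\mu_j\le e^{tn}\Big)\le\frac{|\mathcal A|\,e^{tn}}{(n!)^4}.
\]
By Markov's inequality, it suffices to prove that $\E[\log(j^4\mu_j)]_+\le C$ for all $j$.

In model (B), replacing points by the centres of their cells changes any determinant by at most $C_0/n^2$. Let $2C_0/n^2\le\tau\le c_1$. At least $(j-1)/\Lambda$ of the points before $p_j$ have density at least $1/\Lambda$ on $\DD$. By Lemma~\ref{lem:cage} with $G=\DD$, they contain a $\tau$-cage $(a_s,b_s)$ around $p_j$, except with probability $C\exp(-cj\sqrt\tau)$.

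Suppose this cage exists. Suppose also that an independent copy $p'$ of $p_j$ produces the same orientations as $p_j$. In either model, $D(p',a_s,b_s)\ge-\tau$ for all $s$. Hence $\det(b_s-a_s,p'-p_j)\ge-2\tau$, and \eqref{eq:cage} gives $|p'-p_j|\le2\tau/c_1$. It follows that $\mu_j\le C_2\tau^2$, where we may assume $C_2\ge c_1^{-2}$. Taking $\tau=\lambda/j^2$ yields
\[
\P(j^4\mu_j>C_2\lambda^2)\le Ce^{-c\sqrt \lambda}\qquad\text{for }2C_0\le \lambda\le c_1j^2 .
\]
For $\lambda>c_1j^2$ the probability is zero, because $\mu_j\le1$. Integrating this tail bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
(i) We may assume $\omega\ge e^4$. The family $\mathcal A=\{\chi:g(\chi)\le n^2/\omega\}$ has at most $(n^2/\omega)^{2n}$ members. Apply Lemma~\ref{lem:entropy} in model (A) with $t=\log\omega$. Since $n!\ge(n/e)^n$,
\[
\P(\chi_p\in\mathcal A)\le(e^4/\omega)^n+C/\log\omega\le C'/\log\omega .
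\]

(ii) In model (B), the points are uniform on a grid of side $S=n^2$, which we identify with $\{1,\dots,S\}^2$. Fix $x_1$. There are at most $8j$ primitive integer vectors of maximum norm $j$, and each leads from $x_1$ to at most $S/j$ grid points. A line in such a direction contains at most $2S/j$ grid points. Hence three given points are collinear with probability at most
\[
\frac1{S^2}+\sum_{j=1}^S\frac{8S}{S^2}\cdot\frac{2S/j}{S^2}\le\frac{C\log n}{n^4}.
\]
By a union bound, $\chi_x$ is simple with probability at least $3/4$ for large $n$. Let $\mathcal A$ be the family of simple order types realized on the grid. Lemma~\ref{lem:entropy} with $t=4C$ gives $|\mathcal A|\ge\frac12e^{-4Cn}(n!)^4$, which implies the claim.
\end{proof}

\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
Let $\mathcal P$ be the set of $(a,b)\in B(a_0,r)\times B(b_0,r)$ with $\tau/2<\sigma D(x,a,b)\le\tau$. For fixed $a$, the point $b$ ranges over the intersection of $B(b_0,r)$ with a strip of width $\tau/(2|a-x|)$. Since $|a-x|\ge3r$, this section has area at most $\tau$. The same holds for fixed $b$.

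If $|a-a_0|\le r^2/(2\Lambda)$, the line through $x$ and $a$ passes within $r/3$ of $b_0$. For $\tau\le r^2/2$, every line of the strip then passes within $r/2$ of $b_0$, and the section has area at least $r\tau/(4\Lambda)$. So $\mathcal P$ has measure at least $c'_r\tau$. Intersecting it with $G\times G$ removes measure at most $2\tau\area(\DD\setminus G)$, which is at most $c_r'\tau/2$ if $c_r$ is small.

Let $t=\lceil\tau^{-1/2}\rceil$. Take two disjoint groups of $t$ points each. Let $X$ count the pairs in $\mathcal P\cap(G\times G)$ whose first point is in the first group and whose second point is in the second. Then
\[
\E X\ge\frac{c_r'}{2\Lambda^2},\qquad \E X^2\le C(t^2\tau+t^3\tau^2+t^4\tau^2)\le C .
\]
Hence $\P(X>0)\ge(\E X)^2/\E X^2\ge c''_r$, where we may assume $c_r''\le1/2$. The $m$ points allow $\lfloor m/(2t)\rfloor$ independent trials. All of them fail with probability at most $2\exp(-c_r''m\sqrt\tau/4)$.
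\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
We first show that a continuous field $v$ with $E_v=0$ on all collinear triples in $\DD$ is projective. This is the classical infinitesimal form of the fundamental theorem of projective geometry. For $x=ta+(1-t)b$ we have
\[
E_v(x,a,b)=\det\big(b-a,\ v(x)-tv(a)-(1-t)v(b)\big).
\]
So along every line, the normal component of $v$ is affine. This condition is linear and translation invariant, and thus passes to mollifications of $v$ on smaller discs. Since the projective fields form a finite-dimensional space of polynomials, it suffices to treat smooth $v=(v_1,v_2)$.

For smooth $v$ we have $\det(d,\partial_d^2v)=0$ for all $d\in\R^2$. Comparing coefficients of this cubic in $d$ gives
\[
\partial_{11}v_2=0,\qquad\partial_{22}v_1=0,\qquad
\partial_{11}v_1=2\partial_{12}v_2,\qquad\partial_{22}v_2=2\partial_{12}v_1 .
\]
The last two equations imply $\partial_{112}v_1=2\partial_{122}v_2=4\partial_{112}v_1$, so both of these derivatives vanish. All other third derivatives vanish by direct differentiation of the four equations. Thus $v$ is a quadratic polynomial, and the equations force its quadratic part to have the form $\inner{d}{x}x$.

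Now consider the fields that are bounded by $L$, are $L$-Lipschitz, and have uniform distance at least $\theta$ from the projective fields. They form a compact set by the Arzel\`a--Ascoli theorem. By the first part, this set is covered by the open sets $\{v:|E_v(x,a,b)|>\gamma\}$, where $\gamma>0$ and $(x,a,b)$ is a collinear triple of distinct points. A finite subcover provides $\mathcal T$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anchors}]
Given $x\ne x'$, take a point of $\DD$ that is not on the line $xx'$, and join it to the midpoint of $x$ and $x'$. The resulting line meets $\DD$ and strictly separates $x$ from $x'$. So there are rational $\alpha,\alpha'\in\DD$ and a rational $\gamma>0$ with $D(x,\alpha,\alpha')>2\gamma$ and $D(x',\alpha,\alpha')<-2\gamma$. These inequalities persist in a neighbourhood of $(x,x')$. The set of pairs in $[-\Lambda,\Lambda]^2$ with $\|x-x'\|\ge\delta_0$ is compact, so finitely many choices suffice. Let $\gamma_0$ be the smallest of the corresponding numbers $\gamma$.
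\end{proof}

\end{document}
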